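# On non-geometric sections of quotients of arithmetic fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a proper hyperbolic curve with a rational point over a $p$-adic local field or a number field. We prove that, for every $m\ge 2$, the geometrically $m$-step solvable fundamental group of $X$ has uncountably many non-geometric sections. No extension of the base field and no hypothesis on the reduction of $X$ is needed. Over $p$-adic local fields we prove more generally that $\pi_1(X)/N''$ has non-geometric sections after a finite extension, for every non-perfect closed normal subgroup $N$ contained in the geometric fundamental group. The second derived subgroup is optimal: every $X$ admits such an $N$ for which all sections of $\pi_1(X)/N'$, over all finite extensions, lift to $\pi_1(X)$.

## §0. Introduction/Statement of the Main Results

The $p$-adic section conjecture asserts that all sections of the arithmetic fundamental group of a proper hyperbolic curve over a $p$-adic local field come from rational points. A proof is given in the recent preprint [OpenAI] (Theorem 1.1). This makes it natural to ask, as in [Saïdi2], for which *quotients* of the fundamental group the assertion remains true.

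Counterexamples are known for the geometrically pro-$p$ quotient ([Hoshi]), the geometrically prime-to-$p$ quotient ([Saïdi]), and the étale by geometrically abelian quotient ([Saïdi1]). The closest earlier result is Theorem A of [Saïdi2], recalled below. It treats certain geometrically pro-nilpotent by abelian quotients, for curves with potentially good reduction and over a sufficiently large field. We remove both restrictions and enlarge the class of quotients. We then show that some hypothesis on the structure of the quotient is necessary.

We use the following notations.

- For a profinite group $P$, we write $P'$ for its closed commutator subgroup, $P^{\rm ab}=P/P'$, $P^\ell$ for its maximal pro-$\ell$ quotient, and $P^{{\rm ab},\ell}=(P^\ell)^{\rm ab}$.

- $X$ is a proper, smooth, geometrically connected curve of genus $g\ge2$ over a field $k$ of characteristic $0$. We put $\overline X=X\times_k\bar k$, $\pi=\pi_1(X)$ and $\bar\pi=\pi_1(\overline X)$, so that $\pi/\bar\pi=G_k$.

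- $N\subseteq\bar\pi$ is a closed normal subgroup of $\pi$, and
$$H=N^{\rm ab},\quad \Delta=\bar\pi/N,\quad \Gamma=\bar\pi/N',\quad \widetilde\Pi=\pi/N,\quad \Pi=\pi/N'.$$
We thus have exact sequences
$$1\to H\to\Pi\to\widetilde\Pi\to1,\qquad 1\to\Gamma\to\Pi\to G_k\to1 .$$
For a finite extension $k'/k$, a subscript $k'$ denotes the inverse image of $G_{k'}$.

- A **section** of $\Pi$ is a continuous splitting of $\Pi\to G_k$, and its **class** is its orbit under conjugation by $\Gamma$. A point $x\in X(k)$ defines a section $s_x$ up to conjugation. Such sections are **geometric**, and all others are **non-geometric**. The same words are used for other quotients of $\pi$.

Theorem A of [Saïdi2] states that $\Pi_{k'}$ has a non-geometric section for all sufficiently large finite $k'/k$, provided that $X$ has potentially good reduction, that there is a point $x\in X(k)$, and that the following holds.

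**Condition $(\star)$.**

1. $\Delta$ is pro-nilpotent, and $N$ is characteristic in $\bar\pi$.
2. No non-trivial element of $\Delta$ is centralised by an open subgroup of $s_x(G_k)$.
3. $N\subseteq\bar\pi'$.
4. $\Gamma^q\to\Delta^q$ is not injective for some prime $q\neq p$.

Our first result is the following.

**Theorem A.** *Let $k$ be a $p$-adic local field. Assume that, for some prime $\ell$, the group $\Delta$ has a non-trivial closed normal subgroup of order prime to $\ell$.*

(i) *There is a finite extension $\tilde k/k$ such that, for every finite $k'/\tilde k$, the group $\Pi_{k'}$ has continuum many classes of non-geometric sections.*

(ii) *If $\ell=p$ and $X(k)\neq\emptyset$, one can take $\tilde k=k$.*

Under $(\star)$ all Sylow subgroups of $\Delta$ are normal and infinite, so (ii) applies. In that situation one can also prescribe the point and allow more base fields. We say that $k$ satisfies **(K)** if $\bigcap_{n\ge1}nJ(k_1)=0$ for every abelian variety $J$ over a finite extension $k_1$ of $k$. This holds for $p$-adic local fields and for fields finitely generated over $\mathbb Q$.

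**Theorem B.** *Assume that $k$ satisfies* (K)*, and that $\Delta$ has two non-trivial closed normal subgroups of coprime orders. Then for every $x\in X(k)$ there is a non-geometric section of $\Pi$ congruent to $s_x$ modulo $H$. If both subgroups are infinite, such sections form continuum many classes, and $s_x$ is a uniform limit of them.*

When $X(k)=\emptyset$ no section is geometric, and we obtain the following.

**Corollary C.** *Assume that $k$ satisfies* (K)*, and let $m\ge2$. If the geometrically $m$-step solvable quotient of $\pi$ has a section, then it has a non-geometric section. If $X(k)\ne\emptyset$, it has continuum many classes of them.*

By contrast, over a finitely generated field the geometrically metabelian quotient does determine the curve $X$ ([Yamaguchi], Theorem A).

One might expect Theorem A (i) to hold under the sole hypothesis $H\neq0$. The next theorem and its corollary show, granting [OpenAI], that it does not.

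**Theorem D.** *Let $k$ be a $p$-adic local field. Assume that $N$ has no quotient isomorphic to $\mathbb Z/2$, to $\mathbb Z/p$, or to an alternating group $\mathfrak A_n$ with $n\ge3$. Then, for every finite $k'/k$, every section of $\widetilde\Pi_{k'}$ or of $\Pi_{k'}$ lifts to a section of $\pi_{k'}$.*

By [OpenAI], Theorem 1.1, all these sections are then geometric. None of our proofs uses that preprint.

**Corollary E.** *Let $k$ be a $p$-adic local field.*

(i) *If $N\neq N'$, then $\pi_{k'}/N''$ has non-geometric sections for all sufficiently large finite $k'/k$. If moreover $N^{\rm ab}$ is not pro-$p$, this holds whenever $X(k')\neq\emptyset$.*

(ii) *For every $X$ there is a characteristic subgroup $N$ of $\bar\pi$, with $N^{\rm ab}$ not pro-$p$, such that for every finite $k'/k$ all sections of $\pi_{k'}/N'$ lift to $\pi_{k'}$. For each $x\in X(k)$, this $N$ satisfies all of $(\star)$ except the pro-nilpotence of $\Delta$.*

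We do not know whether the extension $\tilde k/k$ in Theorem A can be avoided when $\ell\ne p$ and $X(k)\neq\emptyset$.

As in [Saïdi2], our non-geometric sections are twists of $s_x$ by classes in $H^1(G_k,H)$. We obtain these classes from a Schur–Zassenhaus splitting of $\Pi$, and detect them by zero-cycles on covers of $X$. Theorem D combines a form of the localisation theorem of [Pop-Stix] with a construction of alternating quotients of virtually free groups. The use of Jordan's theorem to produce such quotients is classical (cf. [Wilton]).

## §1. Proof of Theorem A

In this section $k$ satisfies (K). Let $\mathcal V$ be the set of open subgroups of $\bar\pi$ which are normal in $\pi$. For $V\in\mathcal V$, let $X_V\to\overline X$ be the corresponding Galois cover. The group $\pi/V$ acts semilinearly on $X_V$.

For an abelian variety $J$ over $k_1$, let $\kappa_\ell:J(k_1)\to H^1(G_{k_1},T_\ell J)$ be the Kummer map. Its kernel is $\bigcap_n\ell^nJ(k_1)$. Recall that the difference of two geometric sections of the geometrically abelian fundamental group of a curve is, up to sign, the Kummer class of the difference of the two points (cf. [Stix], Chapter 7). This has two consequences.

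**Fact 1.1.** (i) *Distinct points of $X(k)$ define non-conjugate sections of $\pi/\bar\pi'$.*

(ii) *Let $x\in X(k)$, choose $s_x:G_k\to\pi$, and let $V\in\mathcal V$. Let $k_1/k$ be finite and such that $s_x(G_{k_1})$ centralises $\bar\pi/V$. The subgroup $V\cdot s_x(G_{k_1})$ defines a model of $X_V$ over $k_1$, Galois over $X_{k_1}$, and $s_x|_{G_{k_1}}$ comes from a $k_1$-point $y$ of this model. For $\gamma\in\bar\pi$, the cocycle*
$$\sigma\mapsto \gamma s_x(\sigma)\gamma^{-1}s_x(\sigma)^{-1}\in V$$
*represents $\pm\kappa_\ell(\gamma y-y)$ in $H^1(G_{k_1},V^{{\rm ab},\ell})$.*

Every point of $X_V$ above $x$ occurs as $y$ for a suitable choice of $s_x$.

Write $H=\prod_\ell H_\ell$ as the product of its Sylow subgroups. Let $A\subseteq\Delta$ be closed, normal in $\widetilde\Pi$, and of order prime to $\ell$. Averaging over $A$ defines a $\widetilde\Pi$-equivariant projector $e(A)$ of $H_\ell$ onto its $A$-invariants.

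Suppose that such a subgroup $A_\ell$, possibly trivial, is given for each prime $\ell$. Put
$$M=\prod_\ell\,(1-e(A_\ell))H_\ell,\qquad M^\perp=\prod_\ell e(A_\ell)H_\ell .$$
Then $H=M\oplus M^\perp$. Further $M\subseteq\Gamma'$, because $M$ is topologically generated by the elements $(a-1)h$ with $a\in A_\ell$ and $h\in H_\ell$.

**Lemma 1.2.** *There is a closed subgroup $\Pi_0\supseteq M^\perp$ with $\Pi=M\rtimes\Pi_0$.*

*Proof.* The group $\Pi/M^\perp$ is an extension of $\widetilde\Pi$ by $M$. Let $\overline M$ be a finite quotient module of $M$. Its $\ell$-part has no $A_\ell$-invariants, and hence no $A_\ell$-cohomology in any degree. The Hochschild–Serre spectral sequence gives $H^i(\widetilde\Pi,\overline M)=0$ for all $i$. So the push-out of the extension to $\overline M$ has a finite non-empty set of splittings. In the inverse limit, $\Pi/M^\perp\to\widetilde\Pi$ splits. Take for $\Pi_0$ the inverse image in $\Pi$ of the image of a splitting. ∎

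Fix such a $\Pi_0$. A section $s$ can be written uniquely as $s(\sigma)=c_s(\sigma)s_0(\sigma)$, with $c_s(\sigma)\in M$ and $s_0(\sigma)\in\Pi_0$. Here $c_s$ is a cocycle for the action of $G_k$ on $M$ through $s$. We write $c_x$ for $c_{s_x}$.

A continuous $\widetilde\Pi$-equivariant endomorphism $u$ of $M$ defines an endomorphism of $\Pi$ over $G_k$:
$$\psi_u(m\gamma)=u(m)\gamma\qquad(m\in M,\ \gamma\in\Pi_0).$$

**Lemma 1.3.** (i) *Whether $u[c_s]\in H^1(G_k,M)$ vanishes depends only on the class of $s$.*

(ii) *If $u$ is idempotent and $u[c_x]\ne0$, then $\psi_{1-u}\circ s_x$ is non-geometric.*

*Proof.* The class $u[c_s]$ vanishes if and only if $\psi_u\circ s$ can be conjugated into $\Pi_0$ by an element of $M$. As $\Gamma=(\Gamma\cap\Pi_0)M$, it is equivalent to allow conjugation by $\Gamma$. Since $\psi_u(\Gamma)\subseteq\Gamma$, this proves (i).

The section $t=\psi_{1-u}\circ s_x$ agrees with $s_x$ modulo $M\subseteq\Gamma'$. If $t$ were geometric, it would be conjugate to $s_x$, by Fact 1.1 (i). But $uc_t=u(1-u)c_x=0$, which contradicts (i). ∎

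**Lemma 1.4.** *Let $A\subseteq A_\ell$ be closed and normal in $\widetilde\Pi$, and let $u$ be the projector of $M$ onto $(1-e(A))H_\ell$. Assume that $u[c_x]=0$. Then, in the situation of Fact 1.1* (ii) *with $V\supseteq N$,*
$$\kappa_\ell(ay-y)=0\qquad\text{for all }a\in A .$$

*Proof.* Put $\Pi_1=\ker(u)\rtimes\Pi_0$. After conjugating $s_x$ by an element of $N$, which does not change $y$, we may assume that its image in $\Pi$ lies in $\Pi_1$.

Let $B$ be the inverse image of $A$ in $\Pi_1/\prod_{r\ne\ell}H_r$. It is a central extension of $A$ by the pro-$\ell$ group $e(A)H_\ell$. By Schur–Zassenhaus, $B=e(A)H_\ell\times\tilde A$ with $\tilde A\cong A$. The subgroup $\tilde A$ is characteristic in $B$, so it is normalised by $s_x(G_k)$.

Lift $a$ to an element $\gamma\in\bar\pi$ with image in $\tilde A$. Modulo the kernel of $N\to H_\ell$, the cocycle of Fact 1.1 (ii) takes its values in $\tilde A$, which has order prime to $\ell$. That kernel dies in the pro-$\ell$ group $V^{{\rm ab},\ell}$. Hence so does the cocycle. ∎

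We now prove Theorem A. Let $A_\ell$ be the maximal closed normal subgroup of $\Delta$ of order prime to $\ell$. It is non-trivial and characteristic in $\Delta$. For the other primes take the trivial subgroup.

Choose $V\in\mathcal V$ containing $N$, and $a\in A_\ell$ acting non-trivially on $X_V$. Then $a$ acts non-trivially on the jacobian $J$ of $X_V$, so the morphism
$$\varphi:X_V\to J,\qquad y\mapsto[ay-y]$$
is non-constant.

For a model of $J$ over a finite extension $k_1/k$, the group $J(k_1)$ is the product of a finite group and a power of $\mathbb Z_p$. Let $\mathrm{pr}_\ell$ be the projection onto its $\ell$-Sylow subgroup. Then $\ker\kappa_\ell=\ker\mathrm{pr}_\ell$. These projections are compatible with enlarging $k_1$, so they define an endomorphism $\mathrm{pr}_\ell$ of $J(\bar k)$ which is independent of the model.

Call $x\in X(k')$ *good* if $\mathrm{pr}_\ell\,\varphi(y)\ne0$ for some $y$ above $x$. For a good point, Lemma 1.4 over $k'$ gives $[c_x]\neq0$. Then $\psi_0\circ s_x$ is a non-geometric section of $\Pi_{k'}$, by Lemma 1.3. Distinct good points give non-conjugate sections, by Fact 1.1 (i). It remains to find continuum many good points.

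Suppose that $\ell=p$ and $X(k')\neq\emptyset$. A $p$-adic local field has finitely many extensions of bounded degree. So all points of $X_V$ above $X(k')$ are rational, on a fixed model, over one finite extension $k_1$. The kernel of $\mathrm{pr}_p$ on $J(k_1)$ is finite, and $\varphi$ has finite fibres. Thus all but finitely many points of the $p$-adic manifold $X(k')$ are good. This proves (ii), and (i) for $\ell=p$.

Suppose that $\ell\neq p$. The subgroup generated by $\varphi(X_V(\bar k))$ contains $(a-1)J(\bar k)$. This is the group of points of a non-zero abelian variety, so it contains a point of order $\ell$. Hence $\mathrm{pr}_\ell\,\varphi(y_0)\neq0$ for some $y_0$. Choose $\tilde k$ over which the cover, $a$ and $y_0$ are defined. For finite $k'/\tilde k$, the map $\mathrm{pr}_\ell\circ\varphi$ is locally constant on the $k'$-points of the cover. So a neighbourhood of $y_0$ maps to good points of $X(k')$. Theorem A follows. ∎

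## §2. Proof of Theorem B and Corollary C

Let $A,B\subseteq\Delta$ be the two given subgroups, and let $S$ be the set of primes dividing the order of $A$. We may enlarge $A$ to the maximal closed normal pro-$S$ subgroup of $\Delta$, and $B$ to the maximal closed normal subgroup of order prime to $S$. Both are then normal in $\widetilde\Pi$. They commute, since $A\cap B=1$.

Choose open subgroups $\Delta=\Delta(0)\supseteq\Delta(1)\supseteq\cdots$, normal in $\widetilde\Pi$ and with trivial intersection. Put $A(n)=A\cap\Delta(n)$ and $B(n)=B\cap\Delta(n)$. Let $A_\ell(n)$ be $B(n)$ if $\ell\in S$, and $A(n)$ otherwise. Define
$$M(n)=\prod_\ell\,\bigl(1-e(A_\ell(n))\bigr)H_\ell .$$
We apply §1 with $A_\ell=A_\ell(0)$ and $M=M(0)$. Let $v_n$ be the projector of $M$ onto $M(n)$.

**Proposition 2.1.** *If $A(n)$ and $B(n)$ are non-trivial, then $v_n[c_x]\ne0$ for every $x\in X(k)$.*

*Proof.* Choose $a\in A(n)$, $b\in B(n)$ and $V\supseteq N$ such that $a$ and $b$ act non-trivially on $X_V$. With the notations of Fact 1.1 (ii), consider the divisor class
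$$D=[aby-ay-by+y]=(b-1)[ay-y]=(a-1)[by-y].$$

Assume that $v_n[c_x]=0$. For each prime $\ell$, Lemma 1.4 shows that $\kappa_\ell$ kills one of $[ay-y]$ and $[by-y]$. As $a$ and $b$ are defined over $k_1$, we get $\kappa_\ell(D)=0$ for all $\ell$. By (K), $D=0$.

So the distinct divisors $y+aby$ and $ay+by$ are linearly equivalent, and $X_V$ is hyperelliptic. One of $a,b$ acts on $X_V$ with odd order $>1$. This automorphism descends to $\mathbb P^1$, where it has a fixed point. Having odd order, it fixes each of the at most two points above that point. This is impossible, since $X_V\to\overline X$ is étale and Galois. ∎

The case $n=0$, together with Lemma 1.3, shows that $\psi_0\circ s_x$ is non-geometric. This section is congruent to $s_x$ modulo $H$.

Assume now that $A$ and $B$ are infinite, so that Proposition 2.1 applies to all $n$. Put $u_n=v_n-v_{n+1}$. Each finite quotient module of $H$ is fixed by $\Delta(n)$ for large $n$. Hence $M(n)$ tends to $0$, and
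$$M(n)=\prod_{i\ge n}u_iM,\qquad H^1(G_k,M(n))=\prod_{i\ge n}H^1(G_k,u_iM).$$
It follows that the set $\mathcal I=\{i: u_i[c_x]\neq0\}$ is infinite.

For a non-empty subset $\mathcal J\subseteq\mathcal I$, let $u_{\mathcal J}$ be the projector onto $\prod_{i\in\mathcal J}u_iM$, and put $t_{\mathcal J}=\psi_{1-u_{\mathcal J}}\circ s_x$. This section is non-geometric by Lemma 1.3 (ii). By Lemma 1.3 (i), its class determines
$$\mathcal J=\{i\in\mathcal I:u_i[c_{t_{\mathcal J}}]=0\}.$$
Finally, $t_{\{i\}}$ tends uniformly to $s_x$ as $i\to\infty$ in $\mathcal I$. This proves Theorem B. ∎

For Corollary C, take for $N$ the derived subgroup $\bar\pi^{(m-1)}$. Then $\Pi$ is the geometrically $m$-step solvable quotient, and $\Delta$ contains the abelian normal subgroup $\bar\pi^{(m-2)}/\bar\pi^{(m-1)}$. Every Sylow subgroup of the latter is infinite, because $\bar\pi$ maps onto a free pro-$\ell$ group of rank $2$ for every $\ell$. So Theorem B applies. ∎

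## §3. Proof of Theorem D and Corollary E

Until the proof of Corollary E, $k$ is a $p$-adic local field and $N$ is as in Theorem D. Fix $\ell\in\{2,3\}\setminus\{p\}$. Since $\mathfrak A_3=\mathbb Z/3$, the group $N$ has no non-trivial pro-$\ell$ quotient.

We use the following standard facts.

- For $V\in\mathcal V$, the Berkovich space $X_V^{\rm an}$ over $\mathbb C_p$ is compact Hausdorff. It has a $\pi$-equivariant retraction onto its skeleton $\Sigma_V$, the dual graph of the stable reduction, and this retraction is a homotopy equivalence. The group $\pi$ acts on $\Sigma_V$ through a finite group of graph automorphisms. Finite covering spaces of $X_V^{\rm an}$ come from finite étale covers, whose skeleta are the inverse images of $\Sigma_V$ (cf. [Berkovich], Chapter 4, and [Baker-Payne-Rabinoff]).

- The group $\pi$ acts on $\widetilde X=\varprojlim X_V^{\rm an}$ with closed stabilisers, and $\widetilde X/N=\varprojlim_{V\supseteq N}X_V^{\rm an}$.

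- Put $V[0]=V$ and $V[n+1]=\ker(V[n]\to V[n]^{\rm ab}/\ell)$. If $V$ contains $N$, so does every $V[n]$. The stable reductions $Y_n$ of the curves $X_{V[n]}$ form the universal pro-$\ell$ admissible cover of $Y_0$. Let $C$ be a component of the smooth locus of $Y_0$. Each compatible system of components above $C$ is a universal pro-$\ell$ cover of $C$. The inertia groups of its cusps are isomorphic to $\mathbb Z_\ell$, and those of distinct cusps meet trivially (cf. [Mochizuki], §1, especially Proposition 1.2).

We first approximate $\pi$ by virtually free groups. Write $b_1$ for the first Betti number.

**Lemma 3.1.** *There is a $V_0\in\mathcal V$ with $N\subseteq V_0$ and $b_1(\Sigma_{V_0})\ge2$.*

*Proof.* The subgroup $V=\ker(\bar\pi\to\bar\pi^{\rm ab}/p)$ contains $N$. If the stable reduction of $X_V$ were smooth, the group $(\mathbb Z/p)^{2g}$ would act faithfully on it, with quotient of genus $g$. The action would be free, by the Hurwitz formula. This is impossible, since the $p$-rank of a curve of genus $g$ is at most $g$.

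So every component $C$ of the smooth locus of this reduction has a cusp. Its inertia group has infinite index in the pro-$\ell$ fundamental group of $C$. For large $n$ all vertices of $\Sigma_{V[n]}$ therefore have valence at least $3$. Take $V_0=V[n]$. ∎

For $V\subseteq V_0$, let $\Sigma_V^\circ$ be the *core* of $\Sigma_V$, that is, the union of its cyclically reduced loops. If $W\subseteq V$, every loop in $X_V^{\rm an}$ has a power which lifts to a loop in $X_W^{\rm an}$. Hence $H_1(\Sigma_W,\mathbb Q)\to H_1(\Sigma_V,\mathbb Q)$ is surjective. Also, the image of $\Sigma_W^\circ$ in $X_V^{\rm an}$ contains $\Sigma^\circ_V$. Indeed, a loop homotopic to a non-zero power of a cyclically reduced loop passes through all points of that loop.

Let $T_V$ be the barycentric subdivision of the universal cover of $\Sigma_V^\circ$. Let $\Lambda_V\subseteq{\rm Aut}(T_V)$ consist of all lifts of the automorphisms of $\Sigma_V^\circ$ induced by $\pi$. It contains the non-abelian free group $\pi_1(\Sigma_V^\circ)$ with finite index.

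Let $K\subseteq\pi_1(\Sigma_V^\circ)$ be a normal subgroup of finite index in $\Lambda_V$. Then $K\backslash T_V$ is the core of the corresponding cover of $X_V$. The group $\pi$ acts on it with image $\Lambda_V/K$. In the limit we obtain a surjection onto the profinite completion,
$$r_V:\pi\twoheadrightarrow\widehat\Lambda_V .$$

**Lemma 3.2.** (i) *Every non-trivial element of $\Lambda_V$ has an infinite conjugacy class.*

(ii) *If $D\subseteq\pi$ fixes a point of $\widetilde X$, then $r_V(D)$ is conjugate to a finite subgroup of $\Lambda_V$.*

(iii) *$r_V(N)$ lies in the closure of a subgroup $\Lambda^+\subseteq\Lambda_V$ of finite index with $b_1(\Lambda^+\backslash T_V)\ge2$.*

(iv) *Every open subgroup of $\pi$ contains $\ker r_V$ for some $V$.*

*Proof.* (i) An element which commutes with a subgroup of finite index moves the points of $T_V$ by a bounded distance. So it fixes every end. As $T_V$ has no leaves and has at least three ends, the element is trivial.

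(ii) After retracting onto the cores, $D$ fixes a point of $\varprojlim_K K\backslash T_V=\widehat\Lambda_V\times_{\Lambda_V}T_V$. The stabilisers of such points are conjugates of the stabilisers in $\Lambda_V$ of points of $T_V$.

(iii) Take the lifts of the automorphisms induced by $V_0$. Then $H_1(\Lambda^+\backslash T_V,\mathbb Q)=H_1(\Sigma_V,\mathbb Q)_{V_0}$, and this maps onto $H_1(\Sigma_{V_0},\mathbb Q)$.

(iv) The kernel $R_V$ of the action of $\pi$ on $\Sigma^\circ_V$ contains $\ker r_V$, and decreases with $V$. By compactness it suffices to show that $R=\bigcap_V R_V$ is trivial.

Choose a point $z\in\Sigma^\circ_{V_0}$ of type 3. Every $\Sigma_V^\circ$ meets the finite fibre above $z$. So $R$ fixes a point of $\widetilde X$ above $z$. The completed residue field at $z$ has algebraically closed residue field and value group $\mathbb Q\oplus\mathbb Z$. Its absolute Galois group is therefore an extension of a procyclic group by a pro-$p$ group. The same then holds for $R\cap V_0$.

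Suppose that $1\ne\gamma\in R\cap\bar\pi$, and choose $V\subseteq V_0$ with $\gamma\notin V$. The image of $R\cap V$ in $V^{{\rm ab},\ell}$ is procyclic. But it contains $(\gamma-1)V^{{\rm ab},\ell}$, which has rank at least $2$ because $\gamma$ acts non-trivially on the jacobian of $X_V$. This contradiction gives $R\cap\bar\pi=1$, so $R$ centralises $\bar\pi$. For a hyperbolic curve over a $p$-adic local field, the representation $G_k\to{\rm Out}(\bar\pi)$ is injective ([Hoshi-Mochizuki], Theorem C). Hence $R=1$. ∎

The hypothesis on alternating groups is used in the next two propositions. Fix $V\subseteq V_0$, and write $\Lambda=\Lambda_V$, $T=T_V$ and $\mathcal N=r_V(N)$. We use Bass–Serre theory as in [Serre].

Call a subgroup of finite index in $\Lambda$ *large* if its closure contains $\mathcal N$. Large subgroups are stable under conjugation and finite intersection. Let $\theta$ be a homomorphism from a large subgroup to a finite group. By the hypothesis on $N$, the kernel of $\theta$ is again large in two cases: when the image is a $2$-group, and when it is the alternating or symmetric group of a set with at least $5$ elements.

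**Proposition 3.3.** *$\Lambda$ has a torsion-free large subgroup. Consequently $N$ acts freely on $\widetilde X$.*

*Proof.* Choose two edges outside a maximal subtree of $\Lambda^+\backslash T$, with stable letters $u$ and $t$. Then $\Lambda^+$ is an HNN extension, with stable letter $u$, of a subgroup $B\ni t$ along a finite subgroup $C\subseteq B$. Here $uCu^{-1}\subseteq B$. Let $\tau:\Lambda^+\to\mathbb Z$ be the exponent sum of $t$.

The group $\Lambda_n=\tau^{-1}(n\mathbb Z)$ has one orbit of vertices and $n$ orbits of edges on the tree of this HNN extension. So it is a multiple HNN extension of $B_n=B\cap\Lambda_n$, with stable letters $u_i=t^iut^{-i}$ along the subgroups $C_i=t^iCt^{-i}$, for $0\le i<n$. It is large when $n$ is a power of $2$.

The elements $\gamma\in\Lambda^+$ with $C\cap\gamma C\gamma^{-1}\ne1$ form finitely many cosets of centralisers of non-trivial elements. These centralisers have infinite index, by Lemma 3.2 (i). By B. H. Neumann's lemma, finitely many cosets of subgroups of infinite index cannot cover a group. So we can choose $\gamma$ with $C\cap\gamma C\gamma^{-1}=1$.

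By residual finiteness, choose a finite quotient $\rho:\Lambda^+\to Q$ with torsion-free kernel such that $P_1=\rho(C)$ and $P_2=\rho(\gamma C\gamma^{-1})$ meet trivially. Let $Q$ act by translation on the disjoint union $\Omega$ of five copies of $Q$. For $P\subseteq Q$, let $Z(P)$ be the centraliser of $P$ in ${\rm Sym}(\Omega)$.

We claim that $Z(P_1)$ and $Z(P_2)$ generate a group containing ${\rm Alt}(\Omega)$. Fix $\omega$ in the first copy of $Q$. The group $Z(P_j)$ is transitive on $\Omega$, and its stabiliser of $\omega$ is transitive on $\Omega\setminus P_j\omega$. These two sets overlap, and their union is $\Omega\setminus\{\omega\}$. So the group generated is $2$-transitive.

Next, $Z(P_j)$ contains an involution which exchanges $P_j\omega$ with an orbit in the $(j+1)$-th copy and fixes all other points. The supports of these two involutions meet exactly in $\omega$, so their commutator is a $3$-cycle. By Jordan's theorem, a primitive group containing a $3$-cycle contains the alternating group. This proves the claim.

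Let $d$ be the order of $\rho(t)$. Both $\rho(u_i)$ and $\rho(C_i)$ depend only on $i$ modulo $d$. Let $n$ be a power of $2$ with $n\ge d\,|\Omega|!$. Choose $z_i\in Z(\rho(C_i))$ for $0\le i<n$, so that in each residue class modulo $d$ the $z_i$ take every value in that centraliser. The formulas
$$\theta|_{B_n}=\rho|_{B_n},\qquad\theta(u_i)=\rho(u_i)z_i$$
respect the HNN relations. They define a homomorphism $\theta:\Lambda_n\to{\rm Sym}(\Omega)$.

The image of $\theta$ contains all the $\rho(u_i)$, and hence $\rho(\Lambda_n)$. It also contains all the $Z(\rho(C_i))$. Since $\gamma\in\ker(\tau)\,t^{\mathbb Z}$, it contains $Z(P_1)$ and $Z(P_2)$. By the claim, $\ker\theta$ is large. Every finite subgroup of $\Lambda_n$ is conjugate into $B_n$, where $\theta=\rho$. So $\ker\theta$ is torsion-free.

By Lemma 3.2 (ii), the stabiliser in $N$ of a point of $\widetilde X$ is now killed by every $r_V$. By Lemma 3.2 (iv) it is trivial. ∎

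**Proposition 3.4.** *Let $F\subseteq\Lambda$ be a finite subgroup, $E\subseteq\widehat\Lambda$ an open subgroup containing $\mathcal NF$, and $\mu$ a finite $E$-module. If $\alpha\in H^2(E,\mu)$ vanishes on $F$, then it vanishes on $\mathcal NF$.*

*Proof.* By Proposition 3.3 there is a torsion-free large normal subgroup $K_0$ of $\Lambda$ contained in $E$. It is free of rank at least $2$. Let $K_{n+1}$ be the kernel of $K_n\to H_1(K_n,\mathbb F_2)$. The $K_n$ are large and normal in $\Lambda$, and their intersection is trivial. Put $Q_n=\Lambda/K_n$.

Let $1\neq\sigma\in F$. In any transitive $Q_n$-set, the number of fixed points of $\sigma$ is at most the order of its centraliser in $Q_n$. That order is $o(|Q_n|)$, by Lemma 3.2 (i). So only $o(|Q_n|)$ vertices and edges of $K_n\backslash T$ have a non-trivial stabiliser in $F$.

The Euler characteristic of $K_n\backslash T$ is $-c|Q_n|$ for a constant $c>0$. Hence
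$$b_1(K_nF\backslash T)=\bigl(c/|F|+o(1)\bigr)|Q_n|,$$
while only $o(|Q_n|)$ edge groups of this graph of groups are non-trivial. For large $n$, at least two edges outside a maximal subtree therefore have trivial edge groups. So the large subgroup $L=K_nF$ is a free product
$$L=W*\Phi,$$
where $\Phi$ is free of rank $2$. After conjugating this decomposition, $F\subseteq W$.

The group $F$ is the intersection of the open subgroups containing it. So $\alpha$ vanishes on a subgroup $L_1\supseteq F$ of finite index at least $5$ in $L$. Put $\Omega=L/L_1$, with base point $\omega$. Define a new action of $L$ on $\Omega$: the factor $W$ acts as before, and $\Phi$ acts through a surjection onto ${\rm Sym}(\Omega)$. The new stabiliser $L_2$ of $\omega$ contains $F$, and it is large.

For either action, Shapiro's lemma identifies the restriction of $\alpha$ to the stabiliser of $\omega$ with the image of $\alpha$ in
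$$H^2(L,{\rm Map}(\Omega,\mu))=H^2(W,{\rm Map}(\Omega,\mu)).$$
The equality holds because $\Phi$ is free. This image depends only on the action of $W$. So $\alpha$ vanishes on the discrete group $L_2$. For finite coefficients, $H^2(\widehat L_2,\mu)\to H^2(L_2,\mu)$ is injective (cf. [Serre1], I, §2.6). Thus $\alpha$ vanishes on $\widehat L_2\supseteq\mathcal NF$. ∎

**Proposition 3.5.** *Let $s$ be a section of $\pi_{k'}$ whose image $G$ fixes a point of $\widetilde X$. Then $H^1(G,H)=0$.*

*Proof.* Let $\alpha\in H^2(NG,\mu_n)$ vanish on $G$. For a sufficiently small open normal subgroup $U\subseteq\pi$, the class $\alpha$ is inflated from a class of $NGU/U$ which vanishes on $GU/U$. Choose $V$ with $\ker r_V\subseteq U$. By Lemma 3.2 (ii), after a conjugation we may apply Proposition 3.4 with $F=r_V(G)$ and $E=r_V(NGU)$. It gives $\alpha=0$.

Since $NG=N\rtimes G$, the inflation $H^2(G,\mu_n)\to H^2(NG,\mu_n)$ is therefore bijective. The Hochschild–Serre spectral sequence gives an exact sequence
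$$H^2(G,\mu_n)\to\ker\bigl(H^2(NG,\mu_n)\to H^2(N,\mu_n)\bigr)\to H^1(G,{\rm Hom}(H,\mu_n))\to H^3(G,\mu_n).$$
The last term is zero, so $H^1(G,{\rm Hom}(H,\mu_n))=0$ for every $n$. Local Tate duality, applied to the finite quotients of $H$, identifies $H^1(G,H)$ with the dual of the direct limit of these groups. ∎

We next show that sections of $\widetilde\Pi_{k'}$ have fixed points. For $N=1$ this is a form of the theorem of [Pop-Stix]. The pro-$\ell$ method below is that of Hoshi and Mochizuki (cf. [Hoshi-Mochizuki1], §1). We include a proof of the version we need.

**Proposition 3.6.** *The image of any section $s$ of $\widetilde\Pi_{k'}$ fixes a point of $\widetilde X/N$.*

*Proof.* The group $G=G_{k'}$ acts through $s$ on $X_V$ for every $V\supseteq N$. By compactness it suffices to find a fixed point in each such $\Sigma_V$.

Let $Y_n$ be the stable reduction of $X_{V[n]}$, with dual graph $\Sigma_n$. Orient $\Sigma_0$, and pull this orientation back to each $\Sigma_n$. The maps $\Sigma_{n+1}\to\Sigma_n$ are zero on $H_1(-,\mathbb F_\ell)$. So $\mathcal T=\varprojlim\Sigma_n$ is a pro-$\ell$ tree, with a compact set of edges.

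Choose an open normal subgroup $G_0\subseteq G$ which acts trivially on $V^{\rm ab}/\ell$, and whose inertia subgroup $I$ acts trivially on $Y_0$. Then $G_0$ acts on $V^\ell$, and hence on each $V[n]^{{\rm ab},\ell}$, through a pro-$\ell$ group. Automorphisms of a stable curve act faithfully on its generalised jacobian ([Deligne-Mumford], Theorem 1.13). So $I$ acts on the $Y_n$ through its procyclic quotient $I^\ell$.

*Step 1: $I$ fixes a vertex of $\mathcal T$.* Otherwise, for some $n$, the image $\bar I$ of $I$ in ${\rm Aut}(\Sigma_n)$ has no fixed point. This image is a cyclic $\ell$-group, so all its point stabilisers lie in its subgroup $\bar I_1$ of index $\ell$. Thus $\Sigma_n/\bar I_1\to\Sigma_n/\bar I$ is a cyclic covering of graphs of degree $\ell$.

Let $G_{k_1}\supset G_{k_2}$ be the inverse images of $\bar I\supset\bar I_1$ in $G$. The extension $k_2/k_1$ is ramified of degree $\ell$. Let $Z=X_{V[n]}/G_{k_1}$, a curve over $k_1$. The pull-back of our covering along $Z^{\rm an}\to\Sigma_n/\bar I$ is $Z_{k_2}\to Z$.

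The fundamental group of a graph is free. So the character of this covering lifts to a homomorphism $\pi_1(Z)\to\mathbb Z_\ell$, which kills $N$. Composing with $s$, we embed $k_2$ in a $\mathbb Z_\ell$-extension of $k_1$. Such an extension is unramified, since $\ell\neq p$. This is a contradiction.

The fixed locus of a pro-$\ell$ group on a pro-$\ell$ tree is empty or is a pro-$\ell$ subtree ([Ribes], Theorem 4.1.5). So $\mathcal X=\mathcal T^I$ is a non-empty connected profinite graph without loops. It is stable under $G$, since $I$ is normal in $G$. Let $\mathcal W$ be the closed set of those vertices of $\mathcal X$ for which $I$ acts trivially on the corresponding component of every $Y_n$.

*Step 2: a vertex outside $\mathcal W$ lies on at most one edge of $\mathcal X$, and no edge of $\mathcal X$ has both ends in $\mathcal W$.* At a vertex of $\mathcal X$, the group $I$ acts by deck transformations on the universal pro-$\ell$ cover of a component of the smooth locus of $Y_0$. If $I$ fixes two cusps, it acts trivially. This gives the first assertion.

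Suppose that an edge has both ends in $\mathcal W$. At level $n$ the corresponding node has a local equation $\xi_n\eta_n=\varpi_n$, with $\varpi_n\in\bar k$. The group $I$ acts trivially on both branches of the special fibre. Hence $\sigma(\varpi_n)/\varpi_n$ reduces to $1$ for all $\sigma\in I$. On the other hand,
$${\rm val}(\varpi_n)={\rm val}(\varpi_0)/\ell^{a_n},\qquad a_n\to\infty .$$
So this tame character of $I$ is non-trivial for large $n$, a contradiction.

*Step 3: $\mathcal X$ is a star.* Let $\mathcal E$ be its set of edges, with endpoint maps $d_0,d_1$. The closed sets $d_0^{-1}(\mathcal W)$ and $d_1^{-1}(\mathcal W)$ are disjoint. Reversing the orientation on a suitable open and closed set of edges, we may assume that $d_1(\mathcal E)\cap\mathcal W=\emptyset$. By Step 2, the map $d_1$ is then injective, and $d_0(\mathcal E)\cap d_1(\mathcal E)=\emptyset$.

Suppose that two distinct vertices $a,b$ lie outside $d_1(\mathcal E)$. Choose a locally constant function $f$ on $d_0(\mathcal E)\cup\{a,b\}$ with $f(a)\ne f(b)$. Extend it to $d_1(\mathcal E)$ by $f(d_1e)=f(d_0e)$, and then to a locally constant function on all vertices. It takes equal values at the two ends of each edge. This contradicts the connectedness of $\mathcal X$.

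So $\mathcal X$ is a star. The group $G$ fixes its centre, or fixes the midpoint if $\mathcal X$ is a single edge. The image of this point in $\Sigma_0=\Sigma_V$ is fixed by $G$. ∎

We can now prove Theorem D. Let $s$ be a section of $\widetilde\Pi_{k'}$. Lift the fixed point of Proposition 3.6 to $\widetilde X$, and let $D\subseteq\pi$ be the stabiliser of the lift. Then $s(G_{k'})\subseteq DN/N$. By Proposition 3.3, the map $D\to DN/N$ is an isomorphism. So $s$ lifts to a section $\tilde s:G_{k'}\to D$.

Let $t$ be a section of $\Pi_{k'}$, and let $s$ be its image in $\widetilde\Pi_{k'}$. Then $t$ differs from the image of $\tilde s$ by a cocycle with values in $H$. By Proposition 3.5 this cocycle is a coboundary. So a conjugate of $\tilde s$ by an element of $N$ lifts $t$. This proves Theorem D. ∎

*Proof of Corollary E.* (i) Apply Theorem A with $N'$ in place of $N$. A non-trivial Sylow subgroup of $N^{\rm ab}$, say for the prime $r$, is normal in $\bar\pi/N'$. Its order is prime to every $\ell\neq r$. If $r\ne p$ we may take $\ell=p$.

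(ii) Let $\mathcal S$ be the list of simple groups in Theorem D. Put $N_0=\bar\pi'$. Let $N_{i+1}$ be the intersection of the kernels of all surjections from $N_i$ to members of $\mathcal S$. The subgroup $N=\bigcap_iN_i$ is characteristic in $\bar\pi$, and satisfies part 3 of $(\star)$.

A surjection from $N$ to a member of $\mathcal S$ would extend to some $N_i$. It would then kill $N_{i+1}\supseteq N$, which is absurd. So Theorem D applies to $N$.

Let $q$ be a prime not dividing $6p$. The composition factors of $N_i/N_{i+1}$ lie in $\mathcal S$, so this group has no non-trivial pro-$q$ quotient. Hence every $N_i$, and therefore $N$, has image $(\bar\pi^q)'$ in $\bar\pi^q$. It follows that $\Delta^q$ and $\Gamma^q$ are the maximal abelian and the maximal metabelian quotient of $\bar\pi^q$, respectively. This gives part 4 of $(\star)$, and shows that $N^{\rm ab}$ is not pro-$p$.

It remains to check part 2. Let $\delta\in\Delta$ be centralised by $s_x(G_{k'})$. This group fixes a point of $\widetilde X$ above $x$, so $H^1(G_{k'},H)=0$ by Proposition 3.5. Hence $\delta$ lifts to an element of $\Gamma$ centralised by $s_x(G_{k'})$. For every $V\supseteq N$, Fact 1.1 (ii) and (K) then give $[\delta y-y]=0$ on $X_V$. So $\delta y=y$, and $\delta\in V/N$. Thus $\delta=1$. ∎
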